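\documentclass[]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm, marginratio=1:1]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\low}{low}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LH}{\mathcal{L}_H}

\begin{document}
\title[Generic nonreducedness from six planes]{Generically nonreduced
components of Hilbert schemes from six planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jelisiejew proved, with the help of a computer, that the algebras with Hilbert
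function $(1,4,10,s)$, where $6\leq s\leq 9$, form generically nonreduced
components of Hilbert schemes of points on $\Aff^4$. We give a short
computer-free proof for $s=6$. It yields generically nonreduced components for
every number of points $d\geq 21$. Our result falls short of the full theorem:
for $s=7,8,9$ we do not reprove that the loci are components.
\end{abstract}

\section{Introduction}

The Hilbert scheme of points of a smooth surface is smooth~\cite{Fog}. In
higher dimensions it is reducible once there are enough points~\cite{Iar72};
for $\Hilb_d(\Aff^4)$ this happens exactly when $d\geq 8$, see~\cite{IE,CEVV}.
Nonreduced points were found much later, first on
$\Aff^{16}$~\cite{Pathologies} and then on $\Aff^6$~\cite{Sza}.

It is harder to find a component which is nonreduced at its general point. A
tangent space computation cannot identify such a component, because the excess
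tangent vectors might point along a larger one. Generically nonreduced
components were found for Quot schemes by Jelisiejew and \v{S}ivic~\cite{JS},
and for Hilbert schemes of points by Jelisiejew~\cite{Jel}. For nested Hilbert
schemes, see also~\cite{GL}.

\subsection{Generic nonreducedness}

Let $\kk$ be a field of characteristic zero. For $H=(1,4,10,s)$ we write
$\LH\subseteq\Hilb_{15+s}(\Aff^4)$ for the set of subschemes which are supported
at one point and have local Hilbert function $H$. The main result
of~\cite{Jel} says that $\LH$ is a generically nonreduced component for
$s=6,7,8,9$, and that such components therefore exist for all $d\geq 21$. Its
proof combines the Bia{\l}ynicki-Birula decomposition, the description of the
primary obstruction as a Yoneda product, and a \emph{Macaulay2} calculation in
characteristic $17$. We prove the following part of it without these tools.

\begin{theorem}\label{thm:main}
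Let $\kk$ have characteristic zero.
\begin{enumerate}
\item For $H=(1,4,10,6)$, the locus $\LH$ is an irreducible component of
$\Hilb_{21}(\Aff^4)$, and the Hilbert scheme is generically nonreduced along it.
\item For every $d\geq 21$, the scheme $\Hilb_d(\Aff^4)$ has a generically
nonreduced component.
\item For $H=(1,4,10,s)$ with $s=7,8,9$, if $\LH$ is a component, then it is
generically nonreduced.
\end{enumerate}
\end{theorem}

The hypothesis in (3) is true by~\cite{Jel}, but it is not proved here. No
result of that paper is used below.

The difficulty is to find one homogeneous ideal $I$ in $\LH$ such that the only
ideals with initial ideal $I$ are its translates. We take the ideal whose
inverse system is generated by six \emph{binary} cubics, which lie on six
general planes in $\Aff^4$. The argument has three steps. First, the fact that
partial derivatives commute forces each cubic to stay on a translate of its
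plane in any such deformation. Second, a count of parameters shows that the six
translated planes pass through one point. Third, the deformation is then
described by a $2\times 4$ matrix, and we show that this matrix is zero. Apart
from standard facts, we use only the Hilbert functions of at most six general
lines in $\PP^3$.

\subsection{Open questions and possible generalizations}

The first step needs the partial derivatives of any $s-1$ of the cubics to be
linearly independent. These are $2(s-1)$ quadrics in a space of dimension $10$,
so the step fails for $s\geq 7$. We do not know what should replace binary
cubics for $s=7,8,9$, or for the case $s=10$ left open in~\cite{Jel}.

\section{Acknowledgements}

The statement of Theorem~\ref{thm:main} is due to Jelisiejew~\cite{Jel}. So is
the plan of combining a tangent count with the study of one fibre of the initial
ideal map, which follows~\cite{JS}. Lemmas~\ref{lem:tangent}
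and~\ref{lem:criterion} are versions of these two steps, and we reprove them.
The loci $\LH$ go back to Iarrobino~\cite{Iar72,Iar84}, and the initial ideal
map is used in a similar way in~\cite{CEVV}. The relations considered in
\S\ref{sec:planes} are abelian relations in the sense of web geometry~\cite{CG},
although we use no results of that theory. The choice of binary cubics and the
analysis of their fibre are, to our knowledge, new.

\section{Preliminaries}

The assertions to be proved are unaffected by field extensions. We therefore
assume that $\kk$ is algebraically closed and of infinite transcendence degree
over $\mathbb{Q}$.

Let $S=\kk[x_1,\ldots,x_4]$ act on $P=\kk[\![y_1,\ldots,y_4]\!]$ by
$x_i=\partial/\partial y_i$, and let $S_j$ and $P_j$ be the spaces of forms of
degree $j$. The pairing $(\theta,G)\mapsto(\theta G)(0)$ identifies $P$ with the
dual of $S$. For an ideal $J\subseteq S$, the \emph{inverse system}
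$J^\perp=\{G\in P\mid JG=0\}$ is an $S$-submodule dual to $S/J$, and it
determines $J$. We identify $\Aff^4$ with $P_1$. Translating a subscheme by
$c\in P_1$ multiplies its inverse system by $e^c$.

For a subspace $E$ of $P$ or of $P^{\oplus 6}$, let $\low_j(E)$ be the space of
degree $j$ parts of those elements of $E$ which have order at least $j$. If $E$
is finite-dimensional, then $\dim E=\sum_j\dim\low_j(E)$.

For $W\in\Gr(s,P_3)$, let $I_W$ be the homogeneous ideal with
\[
I_W^\perp=P_0\oplus P_1\oplus P_2\oplus W.
\]
An ideal lies in $\LH$ if and only if it has colength $15+s$ and lies between
$\mm_c^4$ and $\mm_c^3$ for some point $c$. Thus $\LH$ consists of the
translates of the ideals $I_W$.

\begin{lemma}\label{lem:tangent}
Let $6\leq s\leq 9$. The locus $\LH$ is closed and irreducible, of dimension
$4+s(20-s)$. At each of its points, the tangent space to the Hilbert scheme has
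larger dimension.
\end{lemma}

\begin{proof}
The locus is the image of an injective morphism
$\Aff^4\times\Gr(s,P_3)\to\Hilb_{15+s}(\Aff^4)$. Composing it with the
barycentre map gives the projection to $\Aff^4$, so the morphism is proper. This
proves the first claim.

For the second, we may translate the point to $I=I_W$. Put $A=S/I$. The tangent
space is the graded space $\Hom_S(I,A)$. Since $A_4=0$, its degree $0$ part is
$\Hom_{\kk}(I_3,A_3)$, of dimension $s(20-s)$. An element $\varphi$ of degree
$-1$ is a pair of linear maps $I_3\to A_2$ and $I_4=S_4\to A_3$ satisfying
$\varphi(xg)=x\varphi(g)$ for $x\in S_1$ and $g\in I_3$. Subtracting the number
of equations from the number of unknowns gives
\[
\dim\Hom_S(I,A)_{-1}\geq 10(20-s)+35s-4(20-s)s.
\]
For $s=6,7,8,9$ this bound is $14,11,16,29$, which is always more than $4$.
\end{proof}

Let $\Omega\subseteq\Hilb_{15+s}(\Aff^4)$ be the open set of ideals $J$ for which
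$S_{\leq 2}\to S/J$ is injective and $S_{\leq 3}\to S/J$ is surjective. It
contains $\LH$. Dually, the conditions say that
\begin{equation}\label{eq:low}
\low_j(J^\perp)=P_j\ \text{ for } j\leq 2,\qquad
\low_j(J^\perp)=0\ \text{ for } j\geq 4.
\end{equation}
On $\Omega$, the spaces $(S/J)/S_{\leq 2}$ form a rank $s$ quotient bundle of
$S_3$. Hence
\[
\pi\colon\Omega\to\Gr(s,P_3),\qquad \pi(J)=\low_3(J^\perp),
\]
is a morphism. The ideal of top degree forms of $J$ is $I_{\pi(J)}$.

\begin{lemma}\label{lem:criterion}
Suppose that for some $W$ the fibre $\pi^{-1}(W)$ consists only of translates of
$I_W$. Then $\LH$ is an irreducible component.
\end{lemma}

\begin{proof}
Let $X$ be a component containing $\LH$. The fibre of $\pi|_{X\cap\Omega}$ over
$W$ is nonempty and has dimension $4$. Therefore
$\dim X\leq 4+\dim\Gr(s,P_3)=\dim\LH$, and so $X=\LH$.
\end{proof}

\subsection{Six general planes}\label{sec:planes}

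From now on $s=6$. Choose linear forms $\ell_1,m_1,\ldots,\ell_6,m_6\in P_1$ and
a scalar $\mu\in\kk$ such that $\mu$ and the $48$ coefficients of the forms are
algebraically independent over $\mathbb{Q}$. Put
\[
U_i=\langle\ell_i,m_i\rangle,\qquad
f_i=\tfrac13(\ell_i^3+\mu m_i^3),\qquad
W=\langle f_1,\ldots,f_6\rangle.
\]
General points impose independent conditions on forms of a given degree, as long
as their number does not exceed the dimension of the space of forms. Hence the
twelve cubes are independent, so that $\dim W=6$, and
\begin{equation}\label{eq:squares}
\text{any ten of the twelve squares $\ell_i^2$, $m_i^2$ form a basis of $P_2$.}
\end{equation}
We also have $U_i\oplus U_j=P_1$ for $i\neq j$. We use the following theorem for
at most six lines.

\begin{theorem}[Hartshorne--Hirschowitz~\cite{HH}]
For general lines $L_1,\ldots,L_r\subseteq\PP^3$ and every $j\geq 0$, the
restriction map
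$H^0(\mathcal{O}_{\PP^3}(j))\to\bigoplus_iH^0(\mathcal{O}_{L_i}(j))$ is
injective or surjective.
\end{theorem}

Dually, for any $r$ of our planes, the summation map
$\bigoplus_i\Sym^jU_i\to P_j$ has a kernel of dimension
$\max\{0,\,r(j+1)-\binom{j+3}{3}\}$. This vanishes for $j\geq 4$. The other
values, and their sum $\delta_r$, are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc|c|c}
r & j=0 & j=1 & j=2 & j=3 & \delta_r & \delta_r-\binom r2\\[2pt] \hline
2&1&0&0&0&1&0\\
3&2&2&0&0&4&1\\
4&3&4&2&0&9&3\\
5&4&6&5&0&15&5\\
6&5&8&8&4&25&10
\end{array}
\end{equation}
Let $K_j\subseteq\bigoplus_{i=1}^6\Sym^jU_i$ be the kernel for all six planes.
Let
\[
R=\{(q_1,\ldots,q_6)\in K_2\mid q_i\in\langle\ell_i^2,m_i^2\rangle
\text{ for all } i\}
\]
be the space of relations among the twelve squares. By~\eqref{eq:squares}, it
has dimension $2$ and projects isomorphically onto each
$\langle\ell_i^2,m_i^2\rangle$. Let $\rho_i,\sigma_i\in R$ be the elements whose
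$i$-th components are $\ell_i^2$ and $m_i^2$, respectively. Finally, let $\kk_0$
be the field of definition of the six subspaces $U_i$.

\begin{lemma}\label{lem:general}
The following hold.
\begin{enumerate}
\item The field of definition of $R$ over $\kk_0$ has transcendence degree $12$
over $\kk_0$.
\item No two of $\rho_1,\ldots,\rho_6$ are proportional.
\item Each projection $K_3\to\Sym^3U_i$ is an isomorphism.
\item Let $\tau_i\in K_3$ be the element with $i$-th component $\ell_i^3$, and
let $\xi_i\colon K_3\to\kk$ take the coefficient of $\ell_im_i^2$ in the $i$-th
component. Any four of the $\tau_i$ are linearly independent, and so are any
four of the $\xi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $R$ determines each pencil $\langle\ell_i^2,m_i^2\rangle$, and
hence the pair of points $[\ell_i],[m_i]\in\PP(U_i)$. Conversely, these points
determine $R$. They have twelve algebraically independent coordinates over
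$\kk_0$.

(2) If $\rho_i$ and $\rho_j$ were proportional, then $\rho_i$ would be a nonzero
relation involving neither $m_i^2$ nor $m_j^2$. This
contradicts~\eqref{eq:squares}.

(3) By~\eqref{eq:table}, five of the planes admit no relation in degree $3$. So
the projection is injective, and both spaces have dimension $4$.

(4) Keep the planes fixed and vary the basis $\ell_i,m_i$ of $U_i$. By (3), the
resulting elements $\tau_i$ span $K_3$ and the resulting functionals $\xi_i$
span its dual. The bases for different $i$ vary independently. Choosing them one
at a time gives either independence statement, so both hold for generic bases.
\end{proof}

Now consider arbitrary translates $\Pi_i=c_i+U_i\subseteq\Aff^4$ of the planes.
The inverse system of $\Pi_i$ is $e^{c_i}\kk[\![\ell_i,m_i]\!]$. Define
\[
K(\Pi)=\ker\Big(\bigoplus_{i=1}^6e^{c_i}\kk[\![\ell_i,m_i]\!]
\xrightarrow{\ \text{sum}\ }P\Big).
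\]
Taking lowest degree parts shows that $\low_jK(\Pi)\subseteq K_j$.

\begin{proposition}\label{prop:concurrent}
If $\low_0K(\Pi)=K_0$, $\low_1K(\Pi)=K_1$ and $\low_2K(\Pi)\supseteq R$, then
the six planes $\Pi_i$ have a common point.
\end{proposition}

\begin{proof}
Suppose they do not. The space $K(\Pi)$ is dual to the cokernel of
$S\to\bigoplus_iS/I_{\Pi_i}$. This cokernel is supported at the points which lie
on two or more planes. At a point lying on exactly $r$ planes its length is
$\delta_r$, as we see by moving the point to the origin. Let $n_r$ be the number
of such points. Any two of the planes meet exactly once, so
$\sum_rn_r\binom r2=15$. Table~\eqref{eq:table} now gives
\[
\dim K(\Pi)=15+\eta,\qquad\text{where }\eta=n_3+3n_4+5n_5.
\]
Since $\dim K_0+\dim K_1=13$, we get $\dim\low_2K(\Pi)\leq 2+\eta$. Thus the
Grassmannian $\Gr(2,\low_2K(\Pi))$, which contains $R$, has dimension at most
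$2\eta$.

The space $\low_2K(\Pi)$ does not change when the whole configuration is
translated or dilated, as these operations act on $K(\Pi)$ by $G\mapsto e^cG$
and $G(y)\mapsto G(ty)$. So it depends only on the point
\[
[\Pi]\in\PP\Big(\big(\textstyle\bigoplus_iP_1/U_i\big)\big/P_1\Big)=\PP^7,
\]
and it is defined over the field $\kk_0([\Pi])$. If $[\Pi]$ lies in a linear
subspace of dimension $e$ defined over $\kk_0$, then $R$ is defined over a field
of transcendence degree at most $e+2\eta$ over $\kk_0$.

When $r$ of the planes are concurrent, two of them determine the other $r-2$.
This imposes $2(r-2)$ linear conditions on $[\Pi]$, defined over $\kk_0$. Also,
two distinct points lie together on at most one of the planes. We have four
cases.
\begin{itemize}
\item Five planes are concurrent. No other point lies on three planes, so
$\eta=5$, and we can take $e=1$.
\item Four planes are concurrent, but no five are. Any other point on three
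planes lies on both remaining planes, so there is at most one such point. Thus
$\eta\leq 4$, and we can take $e=3$.
\item No four planes are concurrent and $n_3\geq 2$. Each plane contains at most
two triple points, so $\eta=n_3\leq 4$. Two triple points impose four
independent conditions, since each determines a plane which misses the other
point. So we can take $e=3$.
\item No four planes are concurrent and $n_3\leq 1$. Then $\eta\leq 1$, and we
take $e=7$.
\end{itemize}
In every case $e+2\eta\leq 11$, which contradicts Lemma~\ref{lem:general}(1).
\end{proof}

\subsection{The fibre over six binary cubics}

\begin{proposition}\label{prop:fibre}
Every ideal $J\in\pi^{-1}(W)$ is a translate of $I_W$.
\end{proposition}

\begin{proof}
Put $E=J^\perp$. By~\eqref{eq:low}, no nonzero element of $E$ has order greater
than $3$. Hence the elements of $E$ of order at least $3$ form a space with a
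basis
\[
F_i=f_i+(\text{terms of degree at least }4),\qquad i=1,\ldots,6.
\]

\emph{Step 1. Each $F_i$ lies in the inverse system of a translate $\Pi_i$ of
$U_i$.} Fix $i$ and let $u,v\in S_1$ be a basis of the annihilator of $U_i$.
Since $uf_i=vf_i=0$, the elements $uF_i,vF_i\in E$ have order at least $3$. Write
\[
uF_i=\sum_ja_jF_j,\qquad vF_i=\sum_jb_jF_j,\qquad a_j,b_j\in\kk.
\]
The degree $2$ part of the identity $vuF_i=uvF_i$ is
\[
\sum_{j\neq i}(a_jv-b_ju)f_j=0.
\]
The $j$-th summand lies in $\langle\ell_j^2,m_j^2\rangle$, so each summand
vanishes by~\eqref{eq:squares}. Therefore $a_jv-b_ju$ annihilates $U_j$. It also
annihilates $U_i$, so it is zero, and $a_j=b_j=0$ for $j\neq i$. We obtain
$(u-a_i)F_i=(v-b_i)F_i=0$, and we take $\Pi_i=V(u-a_i,v-b_i)$.

\emph{Step 2. The planes $\Pi_i$ have a common point.} We check the hypotheses
of Proposition~\ref{prop:concurrent}. Let $(g_i)$ be an element of $K_0$, $K_1$
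or $R$, and let $j$ be its degree. We can write $g_i=\theta_if_i$ with
$\theta_i\in S_{3-j}$. The series $\sum_i\theta_iF_i\in E$ then has order greater
than $j$. By~\eqref{eq:low} and~\eqref{eq:squares},
\[
\low_n(E)=\sum_iS_{3-n}f_i\qquad\text{for }n\leq 3.
\]
We can therefore cancel the terms of this series in degrees $j+1,\ldots,3$, one
degree at a time, by adding terms of lower degree to the operators $\theta_i$.
The resulting series lies in $E$ and has order at least $4$, so it is zero. For
the corrected operators, $(\theta_iF_i)_i$ is an element of $K(\Pi)$ with lowest
part $(g_i)$, as required.

Translate $J$ so that the common point is the origin. This does not change
$\pi(J)$, and now $F_i\in\kk[\![\ell_i,m_i]\!]$ for all $i$.

\emph{Step 3. We have $F_i=f_i$ for all $i$.} Let $q=(q_i)\in R$. For each $i$
there is a unique $v_i\in\langle\partial/\partial\ell_i,\partial/\partial
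m_i\rangle$ with $v_if_i=q_i$. It acts on $F_i$ as an element of $S_1$. So
$\sum_iv_iF_i$ lies in $E$ and has order at least $3$, and thus equals
$\sum_i\lambda_iF_i$ for unique $\lambda_i\in\kk$. The tuple
$((v_i-\lambda_i)F_i)_i$ has sum zero, so its degree $j$ part lies in $K_j$ for
every $j$. Since $K_j=0$ for $j\geq 4$, we conclude that
\begin{equation}\label{eq:kappa}
(v_i-\lambda_i)F_i=q_i+\kappa(q)_i
\end{equation}
for some $\kappa(q)\in K_3$. The map $\kappa\colon R\to K_3$ is linear. We will
show that it is zero.

Fix $i$ and omit it from $\ell_i$, $m_i$, $F_i$ and $f_i$. Put
$g=\kappa(\rho_i)_i$ and $h=\kappa(\sigma_i)_i$. For $q=\rho_i$ and
$q=\mu\sigma_i$, equation~\eqref{eq:kappa} reads
\begin{equation}\label{eq:pde}
(\partial_\ell-\alpha)F=\ell^2+g,\qquad
(\partial_m-\beta)F=\mu(m^2+h),
\end{equation}
for some $\alpha,\beta\in\kk$. The two operators commute, so
$(\partial_m-\beta)(\ell^2+g)=\mu(\partial_\ell-\alpha)(m^2+h)$. Put
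$\gamma=\mu\alpha$. The parts of degrees $2$ and $3$ of this identity are
\begin{equation}\label{eq:system}
\partial_mg-\mu\,\partial_\ell h=\beta\ell^2-\gamma m^2,\qquad
\beta g=\gamma h.
\end{equation}
The first equation expresses $\beta$ and $\gamma$ as linear functions of
$\kappa$. After substituting them, the conditions~\eqref{eq:system} for
$i=1,\ldots,6$ become homogeneous equations in $\kappa\in\Hom(R,K_3)$ which
depend polynomially on $\mu$. The spaces $R$ and $K_3$ do not depend on $\mu$.

Regard $\mu$ for a moment as a variable. As $\PP(\Hom(R,K_3))$ is complete, the
values of $\mu$ for which there is a nonzero solution form a closed subset of
$\Aff^1$. This subset is defined over the field generated by the coefficients of
the twelve linear forms, and our $\mu$ is transcendental over that field. So it
is enough to show that there is no nonzero solution for $\mu=0$. In that case
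the equations are
\[
\partial_mg=\beta\ell^2-\gamma m^2,\qquad \beta g=\gamma h.
\]

Suppose that $\kappa$ has rank $2$. By Lemma~\ref{lem:general}(3), the cubics
$g$ and $h$ are independent. Then $\beta=\gamma=0$, so $g$ is a nonzero multiple
of $\ell^3$, and $\tau_i$ lies in the image of $\kappa$. This holds for all $i$,
contrary to Lemma~\ref{lem:general}(4).

Suppose that $\kappa$ has rank $1$. The quadric $\partial_mg$ has no term
$\ell m$, so $\xi_i(\kappa(\rho_i))=0$ for all $i$. By
Lemma~\ref{lem:general}(2), at least five of the vectors $\kappa(\rho_i)$ are
nonzero. Hence five of the functionals $\xi_i$ vanish on the image of $\kappa$,
again contrary to Lemma~\ref{lem:general}(4).

Returning to our chosen $\mu$, we have shown that $\kappa=0$. Thus $g=h=0$,
and~\eqref{eq:system} gives $\alpha=\beta=0$. By~\eqref{eq:pde}, the series $F$
and $f$ have the same partial derivatives. Neither has a constant term, so
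$F=f$.

It follows that $E$ contains $\sum_iSf_i=I_W^\perp$. Both spaces have dimension
$21$, so $J=I_W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $6\leq s\leq 9$ and suppose that $\LH$ is a component. A general point of it
lies on no other component, and it is a singular point of the Hilbert scheme by
Lemma~\ref{lem:tangent}. A generically reduced component in characteristic zero
is generically smooth, so $\LH$ is generically nonreduced. This proves (3). For
$s=6$, the locus $\LH$ is a component by Proposition~\ref{prop:fibre} and
Lemma~\ref{lem:criterion}, which proves (1).

For (2), consider the open subset of
$\Hilb_{21}(\Aff^4)\times(\Aff^4)^{d-21}$ on which the $d-21$ points are
distinct and disjoint from the subscheme. Taking the union is an \'etale map
from this subset to $\Hilb_d(\Aff^4)$. By (1), the source has a generically
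nonreduced component which is open in $\LH\times(\Aff^4)^{d-21}$, where
$H=(1,4,10,6)$. The closure of its image is a generically nonreduced component
of $\Hilb_d(\Aff^4)$.
\end{proof}

\end{document}
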